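\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathsf G}\newcommand{\K}{\mathsf K}\renewcommand{\H}{\mathsf H}
\newcommand{\SO}{\mathsf{SO}}\newcommand{\SU}{\mathsf{SU}}\newcommand{\U}{\mathsf U}
\newcommand{\gm}{\mathrm g}\newcommand{\dd}{\mathrm d}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{mainthm}{\sc Theorem}\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Limits of positively curved metrics]{Nonnegatively curved cohomogeneity one metrics on $S^4$ and $\C P^2$ are limits of positively curved metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

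\begin{document}
\begin{abstract}
We prove that every cohomogeneity one metric with $\sec\geq0$ on $S^4$ or $\C P^2$ is a smooth limit of invariant metrics with $\sec>0$, and that the corresponding statement on $S^5$ is false. This answers a question of Bettiol and Krishnan. The proof rests on a concavity property of sectional curvature, as a function of the inverse metric, that holds for isometric actions of any cohomogeneity.
\end{abstract}
\maketitle

\section{Introduction}

Deciding which metrics with $\sec\geq0$ can be perturbed to have $\sec>0$ is a basic problem in Riemannian geometry, see \cite{wilking-survey}. Bettiol and Krishnan \cite{bk} showed that the Grove--Ziller metrics on $S^4$ and $\C P^2$ can be so perturbed, and deduced that Ricci flow does not preserve $\sec>0$ in dimension four. They asked whether, on a closed manifold that has cohomogeneity one metrics with $\sec>0$, every cohomogeneity one metric with $\sec\geq0$ lies in their closure.

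The only closed simply connected $4$-manifolds to which this question applies are $S^4$ and $\C P^2$, see \cite{searle}. Our main result answers it for both:

\begin{mainthm}\label{thmA}
Let a compact connected Lie group $\G$ act with cohomogeneity one on $S^4$ or $\C P^2$.
\begin{enumerate}
\item[(i)] Every $\G$-invariant metric with $\sec\geq0$ is a $C^\infty$-limit of $\G$-invariant metrics with $\sec>0$.
\item[(ii)] Up to pullback by an equivariant diffeomorphism, every $\G$-invariant metric with $\sec>0$ is joined to the standard metric by a path of such metrics.
\end{enumerate}
\end{mainthm}

In dimension three, the analogues of both statements on $S^3$ follow from Hamilton's Ricci flow \cite{hamilton}. That argument is unavailable here: by \cite{bk}, the flow can leave the sets in question. Part (i) contains \cite[Thm.~B]{bk}, whose proof uses the explicit form of the Grove--Ziller metrics and the Finsler--Thorpe trick.

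We obtain Theorem~\ref{thmA}, except for one elementary case, from a result with no restriction on dimension or cohomogeneity. Call two $\G$-invariant metrics \emph{horizontally equivalent} if, on the union of the principal orbits, they have the same horizontal distribution and agree on it. Let $\h\subset\g$ be a principal isotropy algebra, and consider the following condition on a bi-invariant metric $Q$ on $\g$:
\begin{equation}\tag{P}\label{P}
\text{any two commuting vectors in } \h^\perp \text{ are linearly dependent.}
\end{equation}
It holds for every action of $\SO(2)$, $\SO(3)$ or $\SU(2)$, and whenever the normal homogeneous metric on the principal orbit has $\sec>0$.

\begin{mainthm}\label{thmB}
Let a compact connected Lie group $\G$ act on a closed connected manifold, and suppose that \eqref{P} holds. Let $\mathcal M$ be a horizontal equivalence class that contains a metric with $\sec>0$. Then the metrics in $\mathcal M$ with $\sec>0$ form a weakly contractible set, whose $C^\infty$-closure in $\mathcal M$ consists of all metrics in $\mathcal M$ with $\sec\geq0$.
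\end{mainthm}

The idea is to interpolate \emph{inverse} metrics. For a two-dimensional illustration, write a surface of revolution as $\dd r^2+u(r)^{-1}\dd\theta^2$. The unnormalized curvature of the plane dual to $\dd r\wedge\dd\theta$ is
\[
\tfrac12\,u''-\tfrac34\,\frac{(u')^2}{u},
\]
which is a concave function of $u$. We show that this concavity persists for every plane that contains a horizontal vector. Under \eqref{P}, an arbitrarily small Cheeger deformation makes all other planes positively curved.

The ingredients have a long history. Cheeger deformations are from \cite{cheeger}, and the idea of using a large one to dominate negative curvature terms goes back to Lawson and Yau \cite{ly}. First variations of curvature on flat planes were studied by Strake \cite{strake}. The curvature formula we use is due to Micheli, Michor and Mumford \cite{mmm}. Verdiani and Ziller \cite{vz} exploited a different concavity property, along a geodesic of a fixed metric. Perturbations of the inverse metric also appear in \cite{lp}, one of the recent constructions of positive curvature on products that followed the work of Brendle and Hung \cite{bh}.

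Without symmetry, not every metric with $\sec\geq0$ on $S^2\times S^2$ is a limit of metrics with $\sec>0$, see \cite{bq}. In cohomogeneity one, the question of Bettiol and Krishnan first has a negative answer in dimension five:

\begin{mainthm}\label{thmC}
There is a cohomogeneity one metric with $\sec\geq0$ on $S^5$ that is not a $C^\infty$-limit of cohomogeneity one metrics with $\sec>0$, even if the acting groups are allowed to vary.
\end{mainthm}

These results have a limited scope: they produce no new manifold with $\sec>0$. Theorem~\ref{thmC} is a short consequence of known theorems, and it uses a nonlinear action. We do not decide the question in dimensions $\geq5$ for a general \emph{fixed} action that admits invariant metrics with $\sec>0$. In particular, it remains open for the $7$-manifolds $P_k$ and $Q_k$ of \cite{gwz}, recently shown to have such metrics \cite{pq}, since \eqref{P} fails there.

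Section~\ref{sec:prelim} collects background material. The concavity property is proved in Section~\ref{sec:concave}, and Theorem~\ref{thmB} in Section~\ref{sec:near}. Sections~\ref{sec:four} and~\ref{sec:five} contain the proofs of Theorems~\ref{thmA} and~\ref{thmC}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curvature in terms of the inverse metric}
For covectors $\alpha,\beta\in T_p^*M$, with $\gm$-dual vectors $\alpha^\sharp,\beta^\sharp$, set
\[
N_\gm(\alpha,\beta):=\gm\big(R(\alpha^\sharp,\beta^\sharp)\beta^\sharp,\alpha^\sharp\big).
\]
Fix an auxiliary metric on $M$. Evaluating on bases that are orthonormal for it, we regard $N_\gm$ as a smooth function on the bundle $\operatorname{Gr}_2(T^*M)$. Then $\gm$ has $\sec\geq0$, respectively $\sec>0$, if and only if $N_\gm\geq0$, respectively $N_\gm>0$.

\begin{lemma}[\cite{mmm}]\label{lem:mmm}
Let $f,k$ be smooth functions with gradients $X,Y$, and set $a=|X|^2$, $b=\gm(X,Y)$, $c=|Y|^2$. Then
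\begin{equation}\label{eq:mmm}
\begin{aligned}
N_\gm(\dd f,\dd k)={}&\tfrac12\big(XXc-XYb-YXb+YYa\big)\\
&+\tfrac14\big(|\dd b|^2-\langle\dd a,\dd c\rangle\big)-\tfrac34\,\big|[X,Y]\big|^2.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $A=\nabla X$ and $B=\nabla Y$, which are symmetric. Then
\[
\nabla a=2AX,\quad \nabla b=AY+BX,\quad \nabla c=2BY,\quad [X,Y]=BX-AY.
\]
Differentiating once more, the first line on the right side of \eqref{eq:mmm} equals
\begin{multline*}
\tfrac12\big\langle(\nabla_XB)Y-(\nabla_YB)X,X\big\rangle+\tfrac12\big\langle(\nabla_YA)X-(\nabla_XA)Y,Y\big\rangle\\
+\langle AX,BY\rangle+\tfrac12|AY|^2+\tfrac12|BX|^2-2\langle AY,BX\rangle.
\end{multline*}
By the Ricci identity, each of the first two terms is $\frac12N_\gm(\dd f,\dd k)$. The second line of \eqref{eq:mmm} equals $\frac14|AY+BX|^2-\langle AX,BY\rangle-\frac34|BX-AY|^2$, which cancels the remaining terms.
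\end{proof}

\subsection{Cheeger deformations}
Let $\G$ act on the closed manifold $M$, and let $\xi^*$ be the action field of $\xi\in\g$. The \emph{moment} $\mu(\alpha)\in\g$ of $\alpha\in T_p^*M$ is defined by
\[
Q(\mu(\alpha),\xi)=\alpha(\xi^*_p)\quad\text{for all }\xi\in\g.
\]
We call $\alpha$ \emph{horizontal} if $\mu(\alpha)=0$. We call a plane in $T_p^*M$ \emph{semi-horizontal} if it contains a nonzero horizontal covector. Neither notion involves a metric on $M$. Two invariant metrics are horizontally equivalent exactly when they assign the same dual vector to each horizontal covector at each principal point.

The \emph{Cheeger deformation} $\gm^t$, $t\geq0$, of an invariant metric $\gm$ is given by
\begin{equation}\label{eq:cheeger}
(\gm^t)^{-1}(\alpha,\beta)=\gm^{-1}(\alpha,\beta)+t\,Q(\mu(\alpha),\mu(\beta)).
\end{equation}
It is invariant, it is horizontally equivalent to $\gm$, and it converges smoothly to $\gm$ as $t\searrow0$.

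\begin{lemma}[\cite{cheeger}]\label{lem:cheeger}
For all $t\geq 0$, we have
$N_{\gm^t}(\alpha,\beta)\geq N_\gm(\alpha,\beta)+\frac{t^3}{4}\big|[\mu(\alpha),\mu(\beta)]\big|_Q^2$.
\end{lemma}

\begin{proof}
Let $t>0$. Under the map $(M\times\G,\gm+\frac1tQ)\to M$, $(p,a)\mapsto a^{-1}p$, the covector $\alpha$ pulls back at $(p,e)$ to a covector with dual vector $(\alpha^\sharp,-t\mu(\alpha))$. By \eqref{eq:cheeger}, this map is a Riemannian submersion onto $(M,\gm^t)$. The right side of the inequality is the unnormalized curvature of the lifted plane, so O'Neill's formula applies.
\end{proof}

\begin{lemma}\label{lem:P}
Assume \eqref{P}. If $\alpha,\beta\in T_p^*M$ are linearly independent and $[\mu(\alpha),\mu(\beta)]=0$, then they span a semi-horizontal plane.
\end{lemma}

\begin{proof}
Both moments are orthogonal to the isotropy algebra at $p$, which contains a conjugate of $\h$. By \eqref{P}, they are linearly dependent. Hence a nontrivial linear combination of $\alpha$ and $\beta$ has zero moment.
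\end{proof}

\subsection{Cohomogeneity one}\label{subsec:coh1}
Suppose $M/\G$ is a closed interval. An invariant metric and a unit speed geodesic $\gamma\colon[0,L]\to M$ that is minimal between the two nonprincipal orbits determine a group diagram $\H\subset\{\K_-,\K_+\}\subset\G$. Its members are the isotropy groups at the interior points, at $\gamma(0)$, and at $\gamma(L)$. We use two standard facts, see \cite[Sec.~1]{gwz} and \cite[Ch.~6]{ab}.

First, changing the metric and the geodesic changes the diagram only in two ways: by conjugating all its groups simultaneously, and by replacing $\K_+$ with $n\K_+n^{-1}$ for some $n$ in the identity component $N(\H)_0$ of the normalizer of $\H$.

Second, the diagram determines the $\G$-manifold together with its geodesic. That is, if $(\gm_0,\gamma_0)$ and $(\gm_1,\gamma_1)$ have the same diagram and the same length $L$, then $\Phi(a\cdot\gamma_0(r)):=a\cdot\gamma_1(r)$ is an equivariant diffeomorphism.

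\begin{lemma}\label{lem:gauge}
Suppose $N(\H)_0$ normalizes $\K_-$ or $\K_+$. Given invariant metrics $\gm_0$ and $\gm_1$, there are $\lambda>0$ and an equivariant diffeomorphism $\Phi$ such that $\lambda\,\Phi^*\gm_1$ is horizontally equivalent to $\gm_0$.
\end{lemma}

\begin{proof}
Choose $\lambda$ so that the orbit spaces have the same length. By the hypothesis and the first fact, translating one geodesic by an element of $\G$ makes the two diagrams equal. With $\Phi$ as in the second fact, the curves $a\cdot\gamma_0(r)$ are unit speed and orthogonal to the orbits for both $\gm_0$ and $\lambda\,\Phi^*\gm_1$.
\end{proof}

\section{Concavity of curvature}\label{sec:concave}

The following statement does not require \eqref{P}, nor any assumption on the sign of the curvature.

\begin{proposition}\label{prop:concave}
Let $\gm_0,\gm_1$ be horizontally equivalent, and define $\gm_s$ by
\begin{equation}\label{eq:gs}
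\gm_s^{-1}:=(1-s)\,\gm_0^{-1}+s\,\gm_1^{-1},\qquad s\in[0,1].
\end{equation}
Then each $\gm_s$ is horizontally equivalent to $\gm_0$. Moreover, if $\alpha\in T_p^*M$ is horizontal and $\beta\in T_p^*M$ is arbitrary, then $s\mapsto N_{\gm_s}(\alpha,\beta)$ is concave.
\end{proposition}

\begin{proof}
The first claim is immediate from \eqref{eq:gs}. For the second, suppose first that $p$ is a principal point, and work on the open set of principal points. The slice representation at $p$ is trivial, so $\alpha=\dd f_p$ for some invariant function $f$. Choose any function $k$ with $\dd k_p=\beta$. We apply Lemma~\ref{lem:mmm} to $\gm_s$ and track the dependence on $s$.

The differential of an invariant function is horizontal, so its gradient does not depend on $s$. Thus $X$, $a=Xf$ and $b=Xk$ are independent of $s$. Since $a$ is invariant, so is its gradient $W$, and $W$ is independent of $s$ as well. On the other hand, the gradient $Y_s$ of $k$ and the function $c_s=Y_sk$ are affine in $s$. Note also that $Y_sa=Wk$ is independent of $s$. It follows that each of
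\[
XXc_s,\quad XY_sb,\quad Y_sXb,\quad Y_sY_sa=Y_s(Wk),\quad \gm_s^{-1}(\dd b,\dd b),\quad \gm_s^{-1}(\dd a,\dd c_s)=Wc_s
\]
is affine in $s$.

The only remaining term in \eqref{eq:mmm} is $-\frac34\,\gm_s(Z_s,Z_s)$, where $Z_s=[X,Y_s]$ is affine in $s$. We have
\[
\gm_s(Z_s,Z_s)=\max_{\eta\in T_p^*M}\big(2\,\eta(Z_s)-\gm_s^{-1}(\eta,\eta)\big).
\]
This is a maximum of affine functions of $s$, hence convex. So $N_{\gm_s}(\alpha,\beta)$ is concave.

Now let $p$ be arbitrary. The $\gm_0$-dual vector $v$ of $\alpha$ is normal to the orbit of $p$. By the Slice Theorem and the density of principal orbits, there are normal vectors $v_j\to v$ and numbers $\varepsilon_j\searrow0$ such that the points $p_j=\exp_p(\varepsilon_jv_j)$ are principal. A geodesic that is orthogonal to one orbit is orthogonal to every orbit it meets. Hence the velocities at $p_j$ of the geodesics $\exp_p(\varepsilon v_j)$ are dual to horizontal covectors $\alpha_j$, and $\alpha_j\to\alpha$. Choose $\beta_j\in T_{p_j}^*M$ converging to $\beta$. Then $N_{\gm_s}(\alpha,\beta)$ is the pointwise limit of the concave functions $N_{\gm_s}(\alpha_j,\beta_j)$.
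\end{proof}

\section{Positively curved metrics near nonnegatively curved metrics}\label{sec:near}

In this section, we prove Theorem~\ref{thmB}. Throughout, \eqref{P} holds and $\gm_1\in\mathcal M$ is a fixed metric with $\sec>0$.

\subsection{Density}
A smooth limit of metrics with $\sec>0$ has $\sec\geq0$. The converse within $\mathcal M$ is the following.

\begin{proposition}\label{prop:dense}
Every $\gm\in\mathcal M$ with $\sec\geq0$ is a $C^\infty$-limit of metrics in $\mathcal M$ with $\sec>0$.
\end{proposition}

\begin{proof}
Since $\gm^t\to\gm$ as $t\searrow0$, it suffices to approximate $\gm_0:=\gm^t$ for each fixed $t>0$. By Lemmas~\ref{lem:cheeger} and~\ref{lem:P}, we have $N_{\gm_0}\geq0$, and the compact set
\[
\mathcal Z:=\{\sigma\in\operatorname{Gr}_2(T^*M):N_{\gm_0}(\sigma)=0\}
\]
consists of semi-horizontal planes. Define $\gm_s$ by \eqref{eq:gs}, and let $\dot N$ be the derivative of $N_{\gm_s}$ at $s=0$. By Proposition~\ref{prop:concave},
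\[
\dot N(\sigma)\geq N_{\gm_1}(\sigma)-N_{\gm_0}(\sigma)=N_{\gm_1}(\sigma)>0\qquad\text{for all }\sigma\in\mathcal Z.
\]
So there are $\delta>0$ and an open neighborhood $\mathcal U$ of $\mathcal Z$ on which $\dot N\geq\delta$. By Taylor's theorem and compactness, there is $C>0$ such that, on $\mathcal U$,
\[
N_{\gm_s}\geq N_{\gm_0}+\delta s-Cs^2\geq\delta s-Cs^2.
\]
On the compact complement of $\mathcal U$, the function $N_{\gm_0}$ has a positive lower bound. Thus $\gm_s$ has $\sec>0$ for all sufficiently small $s>0$, and $\gm_s\to\gm_0$ smoothly.
\end{proof}

\subsection{Contractibility}
We now use large Cheeger deformations instead of small ones.

\begin{lemma}\label{lem:large}
Let $\mathcal K$ be a compact set of invariant metrics such that $N_\gm>0$ on semi-horizontal planes for each $\gm\in\mathcal K$. Then there is $T>0$ such that $\gm^T$ has $\sec>0$ for all $\gm\in\mathcal K$.
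\end{lemma}

\begin{proof}
The pairs $(\gm,\sigma)$ with $N_\gm(\sigma)\leq0$ form a compact set, and none of these planes $\sigma$ is semi-horizontal. By Lemma~\ref{lem:P}, the quantity $|[\mu(\alpha),\mu(\beta)]|_Q^2$ has a positive lower bound on this set, where $\alpha,\beta$ is an orthonormal basis of $\sigma$. Since $N_\gm$ is uniformly bounded, Lemma~\ref{lem:cheeger} gives $N_{\gm^T}(\sigma)>0$ on this set for large $T$. For all other pairs, $N_{\gm^T}(\sigma)\geq N_\gm(\sigma)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The statement about the closure is Proposition~\ref{prop:dense}. For weak contractibility, let $\gm(x)$, $x\in S^j$, be a continuous family of metrics in $\mathcal M$ with $\sec>0$, and set
\[
\gm(x,s)^{-1}:=(1-s)\,\gm(x)^{-1}+s\,\gm_1^{-1},\qquad s\in[0,1].
\]
By Proposition~\ref{prop:concave}, these metrics lie in $\mathcal M$ and are positively curved on semi-horizontal planes. Let $T$ be given by Lemma~\ref{lem:large} for this compact family.

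First deform $\gm(x)$ through $\gm(x)^t$, $t\in[0,T]$. This preserves $\sec>0$, by Lemma~\ref{lem:cheeger}. Then deform through $\gm(x,s)^T$, $s\in[0,1]$. This preserves $\sec>0$ by the choice of $T$, and it ends at the constant family $\gm_1^T$.
\end{proof}

\section{Dimension four}\label{sec:four}

We may assume that $\G$ acts effectively. By the classification in low dimensions, see \cite{hoelscher,parker}, the action is equivalent to one of the following isometric actions for the round or Fubini--Study metric:
\begin{enumerate}
\item[(a)] $\SO(4)$, $\U(2)$ or $\SU(2)$ on $S^4$, or $\U(2)$ or $\SU(2)$ on $\C P^2$, with a fixed point;
\item[(b)] $\SO(3)$ on $S^4$, through its irreducible representation on $\R^5$;
\item[(c)] $\SO(3)\subset\SU(3)$ on $\C P^2$;
\item[(d)] $\SO(3)\times\SO(2)$ on $S^4\subset\R^3\oplus\R^2$.
\end{enumerate}

\subsection{The actions (a), (b) and (c)}
We check the hypotheses of Theorem~\ref{thmB} and Lemma~\ref{lem:gauge}.

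Condition \eqref{P} is clear for $\SO(3)$ and $\SU(2)$, which have rank one. It holds for $\SO(4)$ because the principal orbit is the rank one symmetric space $\SO(4)/\SO(3)$. For $\U(2)$, use the trace form, and note that $\h$ is spanned by $\diag(0,i)$. Two independent commuting vectors span a Cartan subalgebra, which contains $\diag(i,i)$. This vector is not orthogonal to $\h$, so \eqref{P} holds.

Next, $N(\H)_0$ normalizes one of $\K_\pm$ in each case:
\begin{itemize}
\item in (a), one of these groups is $\G$;
\item in (b), $\H$ is the group of diagonal matrices in $\SO(3)$, and $N(\H)_0$ is trivial;
\item in (c), $\H$ is generated by $\diag(-1,-1,1)$, and $N(\H)_0=\SO(2)$ is itself one of the groups $\K_\pm$.
\end{itemize}
By Lemma~\ref{lem:gauge}, every horizontal equivalence class contains a rescaled equivariant pullback of the standard metric. Both parts of Theorem~\ref{thmA} now follow from Theorem~\ref{thmB}.

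\subsection{The action (d)}
Condition \eqref{P} fails here, but the metrics are explicit. The principal isotropy group $\SO(2)$ acts inequivalently on the tangent spaces of the two factors of $S^2\times S^1$. So, up to an equivariant diffeomorphism, every invariant metric has the form
\[
\gm=\dd r^2+\varphi(r)^2\,\gm_{S^2}+\psi(r)^2\,\dd\theta^2,\qquad 0<r<L.
\]
It is smooth if and only if the following hold:
\begin{itemize}
\item $\varphi$ is odd about $0$ and even about $L$, with $\varphi'(0)=1$ and $\varphi(L)>0$;
\item $\psi$ is even about $0$ and odd about $L$, with $\psi'(L)=-1$ and $\psi(0)>0$.
\end{itemize}
These conditions are preserved by convex combinations. The curvature operator is diagonal in a basis of decomposable bivectors, with eigenvalues
\begin{equation}\label{eq:eigen}
-\frac{\varphi''}{\varphi},\qquad -\frac{\psi''}{\psi},\qquad -\frac{\varphi'\psi'}{\varphi\psi},\qquad \frac{1-(\varphi')^2}{\varphi^2}.
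\end{equation}
If $\sec\geq0$, then $\varphi$ and $\psi$ are concave, so $0\leq\varphi'\leq1$ and $\psi'\leq0$.

Let $\ell=2L/\pi$. A round metric is given by $\varphi_1=\ell\sin(r/\ell)$ and $\psi_1=\ell\cos(r/\ell)$. Set $\varphi_s=(1-s)\varphi+s\varphi_1$ and $\psi_s=(1-s)\psi+s\psi_1$. Then
\[
-\varphi_s''\geq\frac{s\varphi_1}{\ell^2},\qquad
-\psi_s''\geq\frac{s\psi_1}{\ell^2},\qquad
-\varphi_s'\psi_s'\geq\frac{s^2\varphi_1\psi_1}{\ell^2},
\]
and
\[
1-(\varphi_s')^2\geq1-\varphi_s'\geq s\big(1-\cos(r/\ell)\big)\geq\frac{s\varphi_1^2}{2\ell^2}.
\]
The ratios $\varphi_s/\varphi_1$ and $\psi_s/\psi_1$ are bounded on $(0,L)$. Hence, for each $s\in(0,1]$, the eigenvalues \eqref{eq:eigen} of the interpolated metric have a positive lower bound on $(0,L)$. By continuity, this metric has $\sec>0$ on all of $S^4$. Letting $s\searrow0$ gives (i), and the path $s\in[0,1]$ gives (ii). This completes the proof of Theorem~\ref{thmA}. \qed

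\begin{remark}
Ricci flow depends continuously on its initial data \cite{bgi}. So the argument of \cite[Sec.~5]{bk} now applies to \emph{every} cohomogeneity one metric with $\sec\geq0$ on $S^4$ or $\C P^2$ whose flow acquires negative curvature. Each such metric is a limit of metrics with $\sec>0$ whose flows also acquire negative curvature.
\end{remark}

\section{Dimension five}\label{sec:five}

Fix an odd integer $d\geq3$. The Brieskorn manifold
\[
W=\big\{(z_0,z)\in\C\oplus\C^3: z_0^d+z_1^2+z_2^2+z_3^2=0,\ |z_0|^2+|z|^2=1\big\}
\]
is diffeomorphic to $S^5$, see \cite{brieskorn}. The group $\G=\SO(2)\times\SO(3)$ acts on $W$ effectively and with cohomogeneity one, by
\[
(e^{i\theta},A)\cdot(z_0,z)=(e^{2i\theta}z_0,\,e^{id\theta}Az).
\]
Let $E_0$ generate the first factor, and let $E_{jk}$ generate the rotations of the $(e_j,e_k)$-plane. Consider the arc of points $(z_0,xe_1+iye_2)\in W$ with $z_0\leq0$ and $x\geq y\geq0$. Along it, the principal isotropy group is
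\[
\H=\big\langle(-1,\diag(-1,-1,1))\big\rangle\cong\Z_2.
\]
With a suitable sign convention for $E_{12}$, the isotropy algebras at its endpoints are spanned by $E_0-dE_{12}$ (where $z_0=0$) and by $E_{23}$ (where $y=0$).

Both singular orbits have codimension two. So the construction of Grove and Ziller \cite{gz}, applied to this diagram, gives an invariant metric $\gm$ with $\sec\geq0$. It is a Riemannian product of an interval and a principal orbit on some open set.

\begin{lemma}\label{lem:isom}
The identity component $\mathsf I$ of the isometry group of $\gm$ is $\G$.
\end{lemma}

\begin{proof}
If $\gm$ were homogeneous, it would be real-analytic. The parallel vector field on the product region would then extend to all of the simply connected closed manifold $W$, which is impossible. So $\mathsf I$ has the same orbits as $\G$, and it suffices to show that its principal isotropy group is finite.

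Let $\gamma\colon\R\to W$ be the normal geodesic realizing the above diagram, with singular points $\gamma(jL)$, $j\in\Z$. Let $\mathcal J$ be the $4$-dimensional space of Jacobi fields obtained by varying $\gamma$ through geodesics normal to the orbits, with the same parametrization of the orbit space. Restricting action fields to $\gamma$ identifies $\g$ with $\mathcal J$. The identity component $\mathsf I_\gamma$ of the principal isotropy group of $\mathsf I$ fixes $\gamma$ pointwise, and acts effectively on $\mathcal J$. For each $j$, it preserves the line of fields that vanish at $jL$. Being compact and connected, it acts trivially on that line.

There are elements $w_\pm\in\K_\pm$ with $\gamma(-r)=w_-\gamma(r)$ and $\gamma(2L-r)=w_+\gamma(r)$. We may take $w_+=(1,\diag(1,-1,-1))$ and $w_-=\exp\big(\frac\pi2(E_0-dE_{12})\big)$. Since $d$ is odd, the lines corresponding to $j=-1,0,1,2$ are spanned by
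\[
E_{13},\qquad E_0-dE_{12},\qquad E_{23},\qquad E_0+dE_{12}.
\]
These span $\g$, so $\mathsf I_\gamma$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Suppose that metrics $\gm_j$ with $\sec>0$ converge smoothly to $\gm$, and that each is invariant under an effective cohomogeneity one action of a compact connected group $\G_j$. By Ebin's theorem \cite{ebin}, for large $j$ a diffeomorphism conjugates the isometry group of $\gm_j$ into that of $\gm$. By Lemma~\ref{lem:isom}, it conjugates $\G_j$ into $\G$. Since $\dim\G_j\geq4=\dim\G$, the image is all of $\G$. Thus $W$ carries a $\G$-invariant metric with $\sec>0$.

The generator of $\H$ acts by $z_3\mapsto-z_3$. Its fixed set $W\cap\{z_3=0\}$ is a lens space with fundamental group $\Z_d$, and it is totally geodesic of codimension two. Wilking's connectedness lemma \cite{wilking} states that the inclusion of a closed totally geodesic submanifold of codimension $k$ in a closed $n$-manifold with $\sec>0$ is $(n-2k+1)$-connected. Here the inclusion would be $2$-connected, giving $\Z_d\cong\pi_1(S^5)$. This is a contradiction.
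\end{proof}

\end{document}
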